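\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{lemma}{Lemma}[subsection]
\renewcommand\thelemma{\arabic{lemma}}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand\dem{\noindent{\it Proof.}\ }
\newcommand\findem{\hfill$\square$\medskip}
\newcommand\FF{{\mathbb F}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\bbA{{\mathbb A}}
\newcommand\bF{\breve F}
\newcommand\bA{\breve{\mathbb A}}
\newcommand\bK{\breve K}
\newcommand\calA{{\mathcal A}}
\newcommand\calD{{\mathcal D}}
\newcommand\calF{{\mathcal F}}
\newcommand\calH{{\mathcal H}}
\newcommand\calO{{\mathcal O}}
\newcommand\calQ{{\mathcal Q}}
\newcommand\calS{{\mathcal S}}
\newcommand\calV{{\mathcal V}}
\newcommand\calW{{\mathcal W}}
\newcommand\frakS{{\mathfrak S}}
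\newcommand\GL{{\rm GL}}
\newcommand\Tr{{\rm Tr}}
\newcommand\Lef{{\rm Lef}}
\newcommand\Frob{{\rm Frob}}
\newcommand\inv{{\rm inv}}
\newcommand\cyc{\langle\tau\rangle}

\begin{document}

\title{Twists of $\calD$-shtukas and the base change identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $F_x$ be a non-archimedean local field and $F_{x,r}$ its
unramified extension of degree $r$. Raising Satake parameters to the
$r$-th power defines a homomorphism $\mathbf b$ from the spherical
Hecke algebra of $\GL_d(F_{x,r})$ to that of $\GL_d(F_x)$. When
$\gamma$ is a regular norm of $\delta$, the fundamental lemma for
base change is the equality
$$\mathbf{TO}_\delta(\varphi)=\mathbf O_\gamma(\mathbf b(\varphi)).$$
Over $p$-adic fields it is due to Kottwitz \cite{Ko} for the unit and
to Arthur and Clozel \cite{AC} for every $\varphi$. Clozel \cite{Cl}
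and Labesse \cite{Lab} treated other groups.

In positive characteristic, Ng\^o \cite{N} derived it, for functions
of degree $0$, from a global identity which is the main theorem of
his paper. Let $A$ be the $r$-th external tensor power of the
cohomology of $\calD$-shtukas with one leg, and $B$ the cohomology of
$\calD$-shtukas with $r$ legs. The identity says that a Hecke
operator, composed with a monodromy element and with the cyclic
permutation of the legs, has the same trace on $A$ and on $B$. The
purpose of this note is to give a short proof of it.

By the theorems of Chebotarev and Lefschetz, the identity comes down
to comparing two groupoids of fixed points. Ng\^o remarks in
\cite[5.4]{N} that he sees no natural equivalence between them, and
he counts each one. The count, chapter 4 of \cite{N}, is the heart of
his proof. It requires Drinfeld's classification of $\varphi$-spaces
\cite{Dr}, a theorem of Honda--Tate type, the construction of inner
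forms of centralizers, and a formula in twisted orbital integrals.
Ng\^o and Ng\^o Dac \cite{NN} extended this count to other groups.
Feng \cite{Fe} extended it to parahoric level, and quotes the
identity itself from \cite{N}. Lau \cite{La1} obtained similar
results independently of Ng\^o. More general forms of the local lemma
in positive characteristic are proved in \cite{BI} and \cite{Ji}.

We do not count. A fixed point consists of a Frobenius-linear map
$\phi$, a linear map $\gamma$ commuting with it, and an adelic point
$g$, subject to the one equation $\phi(g)=\gamma_S\,g$. Here
$\gamma_S$ equals $\gamma$ on the set $S$ of legs and $1$ elsewhere.
It is an id\`ele of degree zero on the curve with function field
$F[\gamma]$, so Lang's theorem writes it as $e\,\sigma(c)/c$, with
$e$ a rational function and $c$ an id\`ele. The substitution
$$(\phi,g)\longmapsto(e\phi,\,cg)$$
then matches the solutions of $\phi(g)=g$ with those of
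$\phi(g)=\gamma_S\,g$. Thus the groupoid of fixed points does not
depend on $S$, up to an equivalence determined by the choice of $e$
and $c$. This one substitution replaces the whole count.

Several ingredients are borrowed. The reduction to cyclic points, the
use of the Saito--Shintani lemma, the element $\gamma$, and the route
from the identity to the fundamental lemma are Ng\^o's; they are
proved again here. Trading a commuting pair of semilinear maps for
the pair $(\phi,\gamma)$ is the device of \cite{Ko}. The lemma of 3.3
is essentially the rank one case of Drinfeld's theory. The
substitution is modelled on the action of line bundles on a spectral
curve on a Hitchin fibre \cite{N2,FN}. What I have not found in the
literature is its use to remove the legs from the fixed point
problem.

Chapter 1 recalls the foundational facts on shtukas which are needed
to state the identity. Chapter 2 states it, with the hypotheses of
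\cite[3.3]{N}. Chapter 3 describes the fixed points and the twist.
The proof ends in 4.3. Beyond the foundations, it rests on Lang's
theorem, the Lefschetz formula and Chebotarev's theorem. In 4.4 and
4.5 we check that the same twist also removes the count from the
application to the fundamental lemma.

\section*{Notation}

Let $X$ be a smooth projective geometrically connected curve over
$\FF_q$, with function field $F$ and ad\`ele ring $\bbA$. Fix an
id\`ele $a$ of degree $1$ and an algebraic closure $k$ of $\FF_q$.
Write $\bF$ and $\bA$ for the function field and the ad\`ele ring of
$X\otimes k$, and $\bF_v=F_v\hat\otimes_{\FF_q}k$ for a place $v$ of
$F$. The $q$-th power map $\sigma$ of $k$ acts on these rings, with
fixed rings $F$, $\bbA$, $F_v$. It also permutes cyclically the set
$\bar x\subset X(k)$ of points above a closed point $x$. A
superscript $x$ means that the components above $x$ are omitted.

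Let $D$ be a central division algebra of dimension $d^2$ over $F$,
$\calD$ a maximal $\calO_X$-order in $D$, $X'$ the open set where $D$
splits, and $G=\calD^\times$. A place $v$ is totally ramified if
$D_v$ is a division algebra. For a finite subscheme $I\subset X$, let
$K=\prod K_v\subset G(\bbA)$ and $\bK=\prod\bK_v\subset G(\bA)$ be the
principal congruence subgroups of level $I$. Let $\calH^I$ be the
Hecke algebra of $(G(\bbA),K)$ over $\QQ_\ell$, with $K$ of volume
$1$.

An element $\phi=b\sigma$ of $G(\bA)\rtimes\langle\sigma\rangle$ acts
on $G(\bA)$ by $\phi(g)=b\sigma(g)$. Lang's theorem \cite{Lang} says
that $h\mapsto h\sigma(h)^{-1}$ is surjective on the $k$-points of a
connected algebraic group over $\FF_q$. Its fibres being finite, this
extends to inverse limits of such groups, for instance to $\bK_v$.
Hence:
\begin{itemize}
\item[(L)] a coset $g\bK_v$ fixed by $\phi\in G(\bF_v)\sigma$ contains
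an element fixed by $\phi$, unique up to right multiplication by
$K_v$.
\end{itemize}

Let $\ZZ^d_+$ be the set of sequences
$\lambda=(\lambda^1\geq\dots\geq\lambda^d)$, with the dominance
order, and put $|\lambda|=\sum\lambda^j$. When $|\lambda|=0$, let
$\|\lambda\|$ be the sum of the positive $\lambda^j$; in this case
$\rho(\lambda)=\frac12\sum(d+1-2j)\lambda^j$ is an integer. For a
closed point $x$ of $X'-I$, an element $L$ of $G(\bF_x)/\bK_x$ is a
family of lattices $(L_u)_{u\in\bar x}$ of rank $d$. We write
$\inv_u(L,L')\in\ZZ^d_+$ for the elementary divisors of $L'_u$
relative to $L_u$.

Traces on graded spaces are alternating traces. In a sum over the
orbits of a group, each term is divided by the order of its
stabilizer.

\section{$\calD$-shtukas with several modifications}

\subsection{The moduli spaces and their cohomology}

Fix $r\geq1$ and $\lambda\in\ZZ^d_+$ with $|\lambda|=0$. As in
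\cite{N}, assume that $D$ has at least $rd^2\|\lambda\|$ totally
ramified places. Throughout, $(m,\mu)$ denotes either $(r,\lambda)$
or a pair $(1,\mu)$ with $\mu\leq r\lambda$. The pair $(1,\lambda)$ is
one of these.

The stack $\calS_{m.\mu}$ classifies, modulo $a^\ZZ$, legs
$u_1,\dots,u_m\in X'-I$ together with a chain
$${}^\sigma\calV_0=\calV_m\dashrightarrow\cdots\dashrightarrow
\calV_1\dashrightarrow\calV_0$$
of locally free right $\calD$-modules of rank one with level $I$
structure. The arrow leaving $\calV_i$ is an isomorphism away from
$u_i$, respects the level structures, and has invariant at most $\mu$
at $u_i$. When the legs are distinct, the chain amounts to its
composite, so the fibre depends only on the \emph{set} of legs.

The following facts enter into the statement of the theorem. See
\cite{LL}, \cite{Va1}, \cite{La2} and \cite[\S\S2, 4, 12]{VL}.

\medskip\noindent{\it Properness.} By \cite[Theorem A]{La2}, the map
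$c_{m.\mu}:\calS_{m.\mu}\to(X'-I)^m$ is proper if
$$\sum_v[\,j\,\inv_v(D)]>m(\mu^1+\dots+\mu^{d-j})
\qquad\text{for }0<j<d,$$
where $[\cdot]$ is the representative in $[0,1)$. In our case the
left side is positive and at least $rd\|\lambda\|$, while the right
side is at most $r\|\lambda\|$, so the inequality holds. The bundles
$\calV_0$ then form a bounded family, and $\calS_{m.\mu}$ is a scheme
once $I$ has large degree.

\medskip\noindent{\it Local model.} Recording the modifications
defines a smooth map from $\calS_{m.\mu}$ to a local model
$\calQ_{m.\mu}$, which is $\calQ_\mu^m$ where the legs are distinct.
A geometric fibre of $\calQ_\mu\to X'$ is a quotient stack of the
affine Schubert variety of $\mu$. It has one point for each
$\alpha\leq\mu$, with connected automorphism group. The intersection
complex $\calF_{m.\mu}$ of $\calS_{m.\mu}$ is locally acyclic over
$(X'-I)^m$. Where the legs are distinct it is the pull-back of
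$\calA_\mu^{\boxtimes m}$, with $\calA_\mu$ the intersection complex
of $\calQ_\mu$.

We normalize $\calA_\mu$ to be $\QQ_\ell[2\rho(\mu)](\rho(\mu))$ on
the open stratum. Another normalization would multiply both sides of
the theorem by the same factor. Let $\psi_{\mu,n}(\alpha)$ be the
trace of $\Frob_{q^n}$ on the stalk of $\calA_\mu$ at $\alpha$, and
$0$ if $\alpha\not\leq\mu$. We also regard $\psi_{\mu,n}$ as a
spherical function on $\GL_d$ of a local field with residue field
$\FF_{q^n}$.

\medskip\noindent{\it Hecke operators.} It follows that
$\calW_{m.\mu}=\bigoplus_i{\rm R}^i(c_{m.\mu})_*\calF_{m.\mu}$ is a
graded local system. We write $\calW_\mu$ when $m=1$. A double coset
$K\beta K$ defines a finite \'etale correspondence over the local
model, as long as the legs avoid the places where
$\beta_v\notin K_v$. These correspondences define an action of
$\calH^I$ on $\calW_{m.\mu}$.

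\subsection{Adelic description of the fibres}

Let $x$ be a closed point of $X'-I$ at which $a$ is a unit. Let
$S\subset\bar x$ have $m$ elements, and let $\calS_\mu(S)$ be the
fibre of $\calS_{m.\mu}$ with set of legs $S$.

A $\calD$-bundle on $X\otimes k$ with level structure and with a
basis of its generic fibre is a coset $g\bK$ in $G(\bA)$. Its
pull-back by $\sigma$ is $\sigma(g)\bK$. A generic isomorphism from
the second to the first is an element $b\in G(\bF)$; put
$\phi=b\sigma$. This is an isomorphism of bundles with level
structure at $v$ exactly when $\phi$ fixes $g_v\bK_v$. Apply (L) at
every $v\neq x$. We find that $\calS_\mu(S)(k)$ is the quotient by
$G(\bF)$ of the set of triples $(\phi,g^x,L)$, where
\begin{itemize}
\item $\phi\in G(\bF)\sigma$;
\item $g^x\in G(\bA^x)$ is a solution of $\phi(g^x)=g^x$, taken modulo
$K^xa^\ZZ$;
\item $L\in G(\bF_x)/\bK_x$ satisfies $\inv_u(L,\phi L)\leq\mu$ for
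$u\in S$, and $(\phi L)_u=L_u$ for $u\in\bar x-S$.
\end{itemize}
An element $h\in G(\bF)$ sends this triple to
$(h\phi h^{-1},hg^x,hL)$. The points of the Hecke correspondence of
$K^x\beta K^x$ are the pairs of triples $(\phi,g^x,L)$,
$(\phi,g'^x,L)$ with $(g^x)^{-1}g'^x\in K^x\beta K^xa^\ZZ$, again
modulo $G(\bF)$.

\section{The action of the symmetric group}

\subsection{Situations $A$ and $B$}

Consider the two graded local systems on $(X'-I)^r$
$$A=\calW_\lambda^{\boxtimes r},\qquad B=\calW_{r.\lambda}.$$
The first carries an action of $(\calH^I)^{\otimes r}$ and the second
an action of $\calH^I$. Both are $\frakS_r$-equivariant. On $A$, the
group permutes the factors, with the Koszul signs. On $B$, it
renumbers the legs where they are distinct, and this action extends
uniquely because $B$ is a local system. So for $\xi\in(X'-I)(k)$, the
stalks at the diagonal point $\xi^r$ are representations of
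$\pi_1((X'-I)^r,\xi^r)\rtimes\frakS_r$. Let $\tau\in\frakS_r$ be the
cyclic permutation.

\begin{theorem}[Ng\^o]
For every $\eta\in\pi_1((X'-I)^r,\xi^r)$ and every $f\in\calH^I$,
$$\Tr((f\otimes1\otimes\dots\otimes1)\,\eta\tau,A_{\xi^r})
=\Tr(f\,\eta\tau,B_{\xi^r}).$$
\end{theorem}

\subsection{Traces of cyclic operators}

\begin{lemma}[Saito--Shintani]
Let $h_i:M_i\to M_{i+1}$, for $i\in\ZZ/r\ZZ$, be maps of degree zero
between finite-dimensional graded vector spaces. The endomorphism of
$M_1\otimes\dots\otimes M_r$ which they induce has trace
$\Tr(h_r\cdots h_1,M_1)$.
\end{lemma}

\dem In homogeneous bases, both traces are signed sums of the
products $(h_1)_{j_2j_1}(h_2)_{j_3j_2}\cdots(h_r)_{j_1j_r}$. In a
nonzero product all the basis vectors have the same degree $n$. Its
sign is $(-1)^{rn}(-1)^{(r-1)n}$ in the first trace and $(-1)^n$ in
the second. \findem

In particular, the left side of the theorem is the trace on
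$\calW_\lambda$ of $f$ composed with a product of the $r$ images of
$\eta$ in $\pi_1(X'-I)$. Now raise the level from $I$ to $I'$. Over
$(X'-I')^m$, the cohomology of level $I$ is the image of an
idempotent $\epsilon\in\calH^{I'}$, and $f=\epsilon f\epsilon$.
Moreover $\eta$ lifts to $\pi_1((X'-I')^r)$. So neither side of the
theorem changes, and \emph{we assume from now on that the
$\calS_{m.\mu}$ are schemes}.

\section{Twisting}

\subsection{The fixed point problem}

We use the Lefschetz formula in the following form
\cite[Theorem 2.3.2]{Va2}. Let $p_1,p_2:C\to M$ be finite \'etale
maps of proper schemes over $\FF_{q^s}$, and $\calF$ a constructible
complex on $M$ with an isomorphism $p_1^*\calF\to p_2^*\calF$. Then
there are finitely many $y\in C(k)$ with
$\Frob_{q^s}p_1(y)=p_2(y)$. The trace on ${\rm H}^*(M\otimes k,\calF)$
of the correspondence composed with $\Frob_{q^s}$ is the sum of its
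traces on the stalks at these points.

Keep the notation of 1.2, and suppose that $S$ is a single orbit of
$\sigma^s$. Then $\calS_\mu(S)$ is defined over $\FF_{q^s}$. Let $f$
be the characteristic function of a double coset
$K^x\beta K^x\subset G(\bbA^x)$, and $f_a$ that of
$K^x\beta K^xa^\ZZ$. Put
$$\Lef_\mu(S,s)=
\Tr\bigl(f\circ\Frob_{q^s},{\rm H}^*(\calS_\mu(S),\calF_{m.\mu})\bigr).$$

\begin{proposition}
For any $u\in S$, we have
\begin{equation}\label{lef}
\Lef_\mu(S,s)=\sum f_a\bigl((g^x)^{-1}\gamma g^x\bigr)\,
\psi_{\mu,ms}\bigl(\inv_u(L,\phi L)\bigr).
\end{equation}
The sum has finitely many nonzero terms. It runs over the
$G(\bF)$-orbits of quadruples $(\phi,\gamma,g^x,L)$, where
$\phi\in G(\bF)\sigma$ and $\gamma\in G(\bF)$ commute, $g^x$ is a
solution of $\phi(g^x)=g^x$ modulo $K^xa^\ZZ$, and
\begin{equation}\label{atx}
\phi^sL=\gamma L,\qquad (\phi L)_w=L_w\ \text{ for }w\in\bar x-S.
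\end{equation}
\end{proposition}

\dem Since $\phi$ fixes both $g^x$ and $\gamma g^x$, the element
$(g^x)^{-1}\gamma g^x$ lies in $G(\bbA^x)$, and the formula makes
sense.

A fixed point is a pair $(\phi,g^x,L)$, $(\phi,g'^x,L)$ in the Hecke
correspondence, with an isomorphism from the pull-back of the second
by $\sigma^s$ to the first. Such an isomorphism is an element
$\phi'\in G(\bF)\sigma^s$ which commutes with $\phi$ and satisfies
$\phi'L=L$ and $\phi'(g'^x)\in g^xK^xa^\ZZ$. Write
$\phi'=\gamma^{-1}\phi^s$. The conditions become
$$\phi\gamma=\gamma\phi,\qquad\phi^sL=\gamma L,\qquad
g'^x\in\gamma g^xK^xa^\ZZ.$$
Thus $g'^x$ is determined by the other data, and the pair lies in the
correspondence exactly when $f_a((g^x)^{-1}\gamma g^x)=1$.

The map $\phi'$ fixes $L$ and $\phi L$ and permutes $S$ cyclically.
Hence $\alpha=\inv_u(L,\phi L)$ does not depend on $u\in S$. As the
correspondence lies over the local model, the local term is the trace
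of $\Frob_{q^s}$ on $\bigotimes_{u\in S}(\calA_\mu)_\alpha$. This
operator permutes the $m$ factors cyclically, and a full turn is
$\Frob_{q^{ms}}$. By the lemma of 2.2 its trace is
$\psi_{\mu,ms}(\alpha)$. The condition $\alpha\leq\mu$ can be dropped,
because this weight vanishes otherwise. \findem

\subsection{The field $F[\gamma]$}

\begin{lemma}
Suppose that $\phi\in G(\bF)\sigma$ commutes with $\gamma\in G(\bF)$
and fixes some $g^x\in G(\bA^x)$. Then $P(\gamma)=0$ for a unique
monic irreducible $P\in F[t]$, and the reduced characteristic
polynomial of $\gamma$ is a power of $P$.
\end{lemma}

\dem The elements $\gamma$ and $\sigma(\gamma)$ are conjugate, so the
characteristic polynomial lies in $F[t]$. It remains to see that
$F[\gamma]$ has no zero divisors. For $v\neq x$, conjugation by $g_v$
embeds $F[\gamma]$ in $D_v$. This settles the matter if some place is
totally ramified. In general it shows that the rank of an element of
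$F[\gamma]$, as a $d\times d$ matrix, is divisible by the index of
every $D_v$. The least common multiple of the local indices is $d$,
so the element is zero or invertible. \findem

\subsection{Lang's theorem for id\`eles}

Let $Y$ be a connected smooth projective curve over $\FF_q$, not
necessarily geometrically connected. The degree of an id\`ele of
$Y\otimes k$ is the sum of its orders at all the points of $Y(k)$.

\begin{lemma}
Every id\`ele $\theta$ of degree zero of $Y\otimes k$ can be written
$$\theta=e\,\sigma(c)\,c^{-1},$$
with $e$ an invertible rational function and $c$ an id\`ele of
$Y\otimes k$.
\end{lemma}

\dem The id\`eles of this form make up a group, and we reduce
$\theta$ to $1$ modulo this group. The components of $Y\otimes k$ are
permuted cyclically by $\sigma$. The vector of degrees of $\theta$ on
the components has sum zero, so it is of the form $\sigma(\nu)-\nu$
for an integer vector $\nu$. We may therefore assume that $\theta$
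has degree zero on each component. By Lang's theorem for the
connected group ${\rm Pic}^0_{Y/\FF_q}$, its divisor is then linearly
equivalent to some $\sigma(\Delta)-\Delta$. We may therefore assume
that $\theta$ is a unit everywhere. Lang's theorem for the groups
$(\calO_w\hat\otimes k)^\times$, with $w$ a closed point of $Y$,
finishes the proof. \findem

\subsection{Twisting by an id\`ele}

Let $P\in F[t]$ be monic and irreducible, and let $Y$ be the
normalization of $X$ in $F[t]/P$. The ring of rational functions of
$Y\otimes k$ is $\bF[t]/P$ and its ad\`ele ring is $\bA[t]/P$. This
holds even if $P$ is inseparable, since $Y\to X$ is finite. An
id\`ele has the same degree as its norm in $\bA^\times$.

Let $Z(P)$ be the set of triples
$(\phi,\gamma,g)\in G(\bF)\sigma\times G(\bF)\times G(\bA)$ with
$\phi\gamma=\gamma\phi$ and $P(\gamma)=0$. The group $G(\bF)$ acts on
it on the left, by conjugation on $\phi,\gamma$ and by translation on
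$g$. The group $G(\bA)$ acts on $g$ on the right. Given such a
triple, we may substitute $\gamma$ for $t$ in any id\`ele $c$. The
resulting elements $c(\gamma)\in G(\bA)$ commute with $\gamma$ and
with one another, and
\begin{equation}\label{comm}
\phi\,c(\gamma)=(\sigma c)(\gamma)\,\phi.
\end{equation}

\begin{proposition}
Let $\theta\in(\bA[t]/P)^\times$ have degree zero, and write
$\theta=e\,\sigma(c)c^{-1}$ as in 3.3. The map
$$(\phi,\gamma,g)\longmapsto(\phi_1,\gamma,g_1)
=\bigl(e(\gamma)\phi,\ \gamma,\ c(\gamma)g\bigr)$$
is a permutation of $Z(P)$ which commutes with both actions. Moreover
$$g_1^{-1}\gamma g_1=g^{-1}\gamma g,\qquad
c(\gamma)^{-1}\phi_1\,c(\gamma)=\theta(\gamma)\phi.$$
\end{proposition}

\dem The inverse is given by $e^{-1}$ and $c^{-1}$. Equivariance
holds because $c(h\gamma h^{-1})=hc(\gamma)h^{-1}$, and likewise for
$e$. The first formula holds because $c(\gamma)$ commutes with
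$\gamma$. The second follows from \eqref{comm}. \findem

We call this permutation the twist by $\theta$. Used as a change of
variables, it replaces $\phi$ by $\theta(\gamma)\phi$ in the equations
and relative positions which involve $g$.

\section{The base change identity}

\subsection{Reduction to cyclic points}

We prove the theorem of 2.1. By linearity, take for $f$ the
characteristic function of $K\beta K$. Let $X^\circ\subset X'-I$ be
the dense open set of places $x$ where $\beta_x\in K_x$ and $a_x$ is a
unit. Let $U\subset(X^\circ)^r$ be the complement of the diagonals.
The group $\cyc$ acts freely on $U$, and $A$ and $B$ descend to the
smooth connected variety $U/\cyc$. The fundamental group $\Gamma$ of
this variety maps onto $\pi_1((X'-I)^r,\xi^r)\rtimes\cyc$.

The two sides of the theorem are thus continuous functions on the
open coset $\Gamma_\tau\subset\Gamma$ of elements above $\tau$. They
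are invariant under conjugation by $\pi_1(U)$, which commutes with
the Hecke operators. They are then invariant under conjugation by
$\Gamma$, since any element of $\Gamma_\tau$ generates
$\Gamma/\pi_1(U)$. By Chebotarev's theorem \cite{Se}, the Frobenius
classes of the closed points of $U/\cyc$ are dense in $\Gamma$. It is
enough to treat those which lie in $\Gamma_\tau$. Following Ng\^o, we
call the corresponding points cyclic.

\begin{lemma}
Let $z$ be a cyclic point of degree $s$, and let
$u=(u_1,\dots,u_r)\in U(k)$ lie above it. Then $S=\{u_1,\dots,u_r\}$
is one orbit of $\sigma^s$, and it lies above a closed point $x$ of
degree $rs$.
\end{lemma}

\dem By definition $\sigma^s$ acts on $u$ as a generator of $\cyc$,
so $S$ is one orbit. Put $s'=\gcd(s,\deg x)$. Then $\deg x=rs'$. On
$\bar x$ the map $\sigma^{s'}$ is a power of $\sigma^s$, so it fixes
the image of $u$ in $U/\cyc$. As $z$ has degree $s$, this forces
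$s'=s$. \findem

\subsection{Traces on $B$ at cyclic points}

The trace of $f\circ\Frob_z$ on $B$ is $\Lef_\lambda(S,s)$, by proper
base change. We show that it depends on $S$ and $s$ only through $x$.

Let $x\in X^\circ$ be a closed point of degree $n$, and put
$\Phi=f_a\otimes\psi_{\mu,n}$, a function on $G(\bbA)$. For any subset
$S\subset\bar x$ and any $\gamma\in G(\bF)$, let $\gamma_S\in G(\bA)$
have component $\gamma$ at the points of $S$ and $1$ elsewhere. Let
$Z_S$ be the set of
$(\phi,\gamma,g)\in G(\bF)\sigma\times G(\bF)\times G(\bA)$ such that
$$\phi\gamma=\gamma\phi,\qquad\phi(g)=\gamma_S\,g.$$
Here $\gamma g$ satisfies the same equation as $g$, so
$g^{-1}\gamma g\in G(\bbA)$. Put
$$N_\mu(S)=\sum_{G(\bF)\backslash Z_S/Ka^\ZZ}\Phi(g^{-1}\gamma g).$$
The next two propositions are term by term identities, so these sums
are finite.

\begin{proposition}
If $S$ is an orbit of $\sigma^s$ with $m$ elements and $n=ms$, then
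$\Lef_\mu(S,s)=N_\mu(S)$.
\end{proposition}

\dem The sets $S,\sigma S,\dots,\sigma^{s-1}S$ partition $\bar x$. We
claim that \eqref{atx} is equivalent to $\phi L=\gamma_SL$.

Suppose that $\phi L=\gamma_SL$. The second part of \eqref{atx} is
clear. Since $\phi\gamma_S=\gamma_{\sigma S}\phi$, we also have
$$\phi^sL=\gamma_{\sigma^{s-1}S}\cdots\gamma_{\sigma S}\gamma_SL
=\gamma L.$$
Conversely, suppose \eqref{atx}, and let $u\in S$. For $0<i<s$ the
point $\sigma^{-i}u$ is not in $S$, so $\phi L$ and $L$ agree there.
Applying $\phi^i$ gives $(\phi^{i+1}L)_u=(\phi^iL)_u$. Hence
$(\phi L)_u=(\phi^sL)_u=\gamma L_u$. This proves the claim.

By (L) applied to $\gamma_S^{-1}\phi$, such an $L$ is the same thing
as a solution of $\phi(g_x)=\gamma_Sg_x$ modulo $K_x$. For $u\in S$,
the invariant $\inv_u(L,\phi L)=\inv_u(L,\gamma L)$ is the double
coset of $g_x^{-1}\gamma g_x$. So \eqref{lef} is the sum $N_\mu(S)$.
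\findem

\begin{proposition}
For every $S\subset\bar x$, we have $N_\mu(S)=N_\mu(\emptyset)$.
\end{proposition}

\dem By the lemma of 3.2, $Z_S$ and $Z_\emptyset$ are the disjoint
unions of their intersections with the sets $Z(P)$. Since $|\mu|=0$,
a term of either sum vanishes unless the reduced norm of $\gamma$ is
a unit at $x$, that is, unless $P(0)$ is a unit at $x$. Fix such a
$P$.

Let $\theta\in(\bA[t]/P)^\times$ be equal to $t$ above $S$ and to $1$
elsewhere. Its norm is $\pm P(0)$ at the points of $S$ and $1$
elsewhere, so it has degree zero. We have $\theta(\gamma)=\gamma_S$.
Twist by $\theta$, as in 3.4. The equation
$\phi_1(g_1)=\gamma_Sg_1$ is equivalent to
$\gamma_S\phi(g)=\gamma_Sg$, that is, to $\phi(g)=g$. The twist is
therefore an equivariant bijection from $Z_\emptyset\cap Z(P)$ onto
$Z_S\cap Z(P)$, and it preserves $g^{-1}\gamma g$. \findem

\subsection{Traces on $A$ at cyclic points}

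Let $z$, $u$, $S$, $s$, $x$ be as in the lemma of 4.1. On the stalk
$A_u=\bigotimes_i(\calW_\lambda)_{u_i}$, the element $\Frob_z$
permutes the factors cyclically, by maps which commute with $f$. A
full turn is $\Frob_{q^{rs}}$. By the lemma of 2.2,
$$\Tr((f\otimes1\otimes\dots\otimes1)\Frob_z,A_u)
=\Lef_\lambda(\{u_1\},rs).$$
Since $\deg x=rs$, the propositions of 4.2 apply both to
$(\{u_1\},rs)$ and to $(S,s)$. They give
$$\Lef_\lambda(\{u_1\},rs)=N_\lambda(\emptyset)=\Lef_\lambda(S,s)
=\Tr(f\,\Frob_z,B_u).$$
This proves the theorem of 2.1. \findem

\subsection{The small diagonal}

The rest of the note concerns the application. We first identify
$N_\mu(\emptyset)$, by the usual descent argument.

\begin{lemma}
If $\phi\in G(\bF)\sigma$ fixes some $g\in G(\bA)$, then $\phi$ is
conjugate to $\sigma$ under $G(\bF)$. Consequently
$$N_\mu(\emptyset)=\sum(f_a\otimes\psi_{\mu,n})(g^{-1}\gamma g),$$
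summed over the $G(F)$-orbits of
$(\gamma,g)\in G(F)\times G(\bbA)/Ka^\ZZ$.
\end{lemma}

\dem Let $\phi=b\sigma$ act on $\breve D=D\otimes_{\FF_q}k$ by
$y\mapsto b\sigma(y)$. Let $\calV$ be the bundle defined by $g$. For
each divisor $\Delta$ on $X$, the map $\phi$ is a bijection of the
finite-dimensional $k$-space
${\rm H}^0(X\otimes k,\calV(\Delta))\subset\breve D$. By Lang's
theorem this space has a basis of fixed vectors. These spaces exhaust
$\breve D$, so $\breve D=\breve D^\phi\otimes_{\FF_q}k$. The right
$D$-module $\breve D^\phi$ is thus free of rank one. A generator $h$
lies in $G(\bF)$ and satisfies $h^{-1}\phi h=\sigma$. Finally, the
centralizer of $\sigma$ in $G(\bF)$ is $G(F)$. \findem

Let $V_\mu$ be the representation of $\GL_d$ of highest weight $\mu$.
We need two standard facts. First, the Satake transform of
$\psi_{\mu,n}$ is the character of $V_\mu$ \cite{Lu,Ka}. Second, write
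$V_\lambda^{\otimes r}=\bigoplus_{\mu\leq r\lambda}M_\mu\otimes V_\mu$,
with $\frakS_r$ acting on the multiplicity spaces $M_\mu$. Then the
restriction of $B$ to the small diagonal is
$\bigoplus M_\mu\otimes\calW_\mu$, compatibly with $\calH^I$ and
$\frakS_r$. This is the fusion property of the geometric Satake
equivalence; see \cite{MV} and \cite[Th\'eor\`eme 1.17, \S\S4, 12]{VL}.
No sign intervenes, since the dimensions $2\rho(\mu)$ are even.

\begin{corollary}
If $x\in X^\circ$ has degree $1$, then
\begin{equation}\label{diag}
\Lef_\lambda(\bar x,r)=
\sum\bigl(f_a\otimes\mathbf b(\psi_{\lambda,r})\bigr)(g^{-1}\gamma g),
\end{equation}
summed over the $G(F)$-orbits of
$(\gamma,g)\in G(F)\times G(\bbA)/Ka^\ZZ$.
\end{corollary}

\dem Apply the theorem of 2.1 to the Frobenius element of the point
$(x,\dots,x)$. By the lemma of 2.2, the trace on $A$ is
$\Lef_\lambda(\bar x,r)$. By fusion and 4.2, the trace on $B$ is
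$$\sum_\mu\Tr(\tau,M_\mu)\,\Lef_\mu(\bar x,1)
=\sum_\mu\Tr(\tau,M_\mu)\,N_\mu(\emptyset).$$
For $y\in\GL_d$, the lemma of 2.2 also gives
$$\sum_\mu\Tr(\tau,M_\mu)\Tr(y,V_\mu)
=\Tr(y\tau,V_\lambda^{\otimes r})=\Tr(y^r,V_\lambda).$$
Hence $\sum_\mu\Tr(\tau,M_\mu)\psi_{\mu,1}=\mathbf b(\psi_{\lambda,r})$,
and Lemma 1 concludes. \findem

\subsection{Application to the fundamental lemma}

\begin{theorem}[Ng\^o]
Let $F_x=\FF_q((\varpi))$. Let $\delta\in\GL_d(F_{x,r})$ have a norm
$\gamma_0\in\GL_d(F_x)$ with separable characteristic polynomial. For
every spherical function $\varphi$ on $\GL_d(F_{x,r})$ supported on
the elements of unit determinant,
$$\mathbf{TO}_\delta(\varphi)=\mathbf O_{\gamma_0}(\mathbf b(\varphi)).$$
Here the maximal compact subgroups have volume $1$, and both integrals
use the same measure on the centralizer of $\gamma_0$.
\end{theorem}

\dem By linearity, take $\varphi=\psi_{\lambda,r}$ with $|\lambda|=0$.
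We may assume that $\det\delta$ is a unit, since both sides vanish
otherwise. After $\sigma$-conjugation,
$\gamma_0=\delta\sigma(\delta)\cdots\sigma^{r-1}(\delta)$. Then
$\delta^{-1}\gamma_0\delta=\sigma(\gamma_0)=\gamma_0$. So $\delta$ lies
in $T(F_{x,r})$, where $T$ is the torus centralizing $\gamma_0$, and
its twisted centralizer is $T(F_x)$.

\medskip\noindent{\it Step 1: globalization.} Take $X=\mathbb P^1$ with
a rational point $x$. Choose $D$ as in 1.1 and split at $x$, and $a$
a unit at $x$. Both sides are locally constant in
$\delta\in T(F_{x,r})$. Indeed, a lattice which contributes is stable
under the powers of $\varpi^N\gamma_0$, with $N=r\|\lambda\|$. It is
therefore fixed by a neighbourhood of $1$ in the torus, which can be
chosen locally independent of $\delta$.

The norm map $T(F_{x,r})\to T(F_x)$ is open, the conjugates of a
neighbourhood of $\gamma_0$ in $T(F_x)$ form a neighbourhood in
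$G(F_x)$, and $G(F)$ is dense in $G(F_x)$. So we may assume that
$\gamma_0\in G(F)$. Its characteristic polynomial $P$ is separable,
hence irreducible because $D$ is a division algebra.

\medskip\noindent{\it Step 2: isolating $P$.} In \eqref{diag}, take for
$f$ the characteristic function of $K^x\gamma_0K^x$, and expand the
left side by \eqref{lef}. Let $\gamma$ contribute to either side. Its
reduced norm, like that of $\gamma_0$, lies in $F^\times$ and is a unit
at $x$. By the product formula no power of $a$ intervenes, so
$(g^x)^{-1}\gamma g^x\in K^x\gamma_0K^x$. At $x$, some lattice $L$ has
$\inv(L,\gamma L)\leq r\lambda$. The coefficients of the
characteristic polynomial of $\gamma$ thus lie in $F$ and in a fixed
compact subset of $\bbA$. This leaves finitely many polynomials.
Raising the level at one place other than $x$ excludes all of them
except $P$.

By the Skolem--Noether theorem, the right side of \eqref{diag} is now
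$C\cdot\mathbf O_{\gamma_0}(\mathbf b(\varphi))$, where
$$C={\rm vol}\bigl(T(F)a^\ZZ\backslash T(\bbA)\bigr)
\int_{T(\bbA^x)\backslash G(\bbA^x)}f(g^{-1}\gamma_0g)\,dg>0.$$

\medskip\noindent{\it Step 3: twisting by $\delta$.} Identify $F[t]/P$
with $F[\gamma_0]$. Let $\theta$ be the id\`ele equal to $\delta$ above
$x$ and to $1$ elsewhere. It has degree zero because $\det\delta$ is
a unit. Twist by $\theta$ in the sum \eqref{lef} for
$\Lef_\lambda(\bar x,r)$. At $x$ we have
$(\theta(\gamma)\phi)^r=\gamma\phi^r$, by \eqref{comm}. So the sum
becomes
$$\sum f\bigl((g^x)^{-1}\gamma g^x\bigr)\,
\varphi\bigl(\inv(L,\theta(\gamma)\phi L)\bigr),$$
over the orbits of quadruples with
$$\phi\gamma=\gamma\phi,\qquad P(\gamma)=0,\qquad\phi(g^x)=g^x,\qquad
\phi^rL=L.$$
Such a $\phi$ fixes the lattice $L+\phi L+\dots+\phi^{r-1}L$. By (L)
and Lemma 1 of 4.4, we can conjugate $\phi$ to $\sigma$. Then
$\gamma\in G(F)$, and we can conjugate it to $\gamma_0$. What remains
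is the sum of
$$f\bigl((g^x)^{-1}\gamma_0g^x\bigr)\,
\varphi\bigl(\inv(L,\delta\sigma L)\bigr)$$
over the $T(F)$-orbits of pairs formed by
$g^x\in G(\bbA^x)/K^xa^\ZZ$ and a lattice $L$ defined over $F_{x,r}$.
This is $C\cdot\mathbf{TO}_\delta(\varphi)$. Dividing \eqref{diag} by
$C$ gives the theorem. \findem

\end{document}
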